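\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}
\renewcommand\theequation{\thethm.\alph{equation}}

\renewcommand{\AA}{\mathbb A}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Homotopy modules without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a perfect field, D\'eglise identified homotopy modules with Rost's cycle modules. The latter carry four operations: restrictions, norms, multiplication by symbols, and residues. We show that the residues, and every axiom which mentions them, can be removed from this theorem. Homotopy modules are equivalent to functors which carry the first three operations and satisfy one condition, a partial fraction decomposition over $E(t)$. This holds integrally and in every characteristic. We also embed homotopy sheaves fully into Mackey functors on function fields. In characteristic zero we identify the birational ones with the Mackey functors invariant under purely transcendental extensions, which proves a conjecture of Rovinsky.
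\end{abstract}

\subjclass[2020]{14F42, 14C15, 19D45}
\keywords{homotopy modules, cycle modules, Mackey functors, generic zero-cycles}

\maketitle
\tableofcontents

\section*{Introduction}

\subsubsection*{Voevodsky's theory}
Let $k$ be a perfect field. As in \cite{Deg}, a \emph{homotopy sheaf} is a homotopy invariant Nisnevich sheaf with transfers on smooth $k$-schemes. A \emph{homotopy module} is a $\ZZ$-graded homotopy sheaf $F_*$ with isomorphisms $F_n\simeq\uHom(\GG,F_{n+1})$. These objects form the hearts $HI(k)$ and $HI_*(k)$ of the homotopy t-structures on $DM^{eff}(k)$ and $DM(k)$. A homotopy sheaf has a stalk $\hat F(E)$ at each function field $E$. We ask how little structure on the stalks suffices to recover $F$, and which systems of stalks occur.

\subsubsection*{Rost's theory}
A \emph{cycle module} \cite{Ros} attaches a graded abelian group $M(E)$ to each function field. It has restrictions (D1), norms (D2), an action of Milnor K-theory (D3), and a residue for each divisorial valuation (D4). The first three operations obey the formal rules (R1) and (R2): functoriality, base change and the projection formulas. The residues obey five further rules (R3a)--(R3e), and two axioms (FD) and (C) which make the Gersten complex of every variety well defined. The main theorem of \cite{Deg} says that $F_*\mapsto\hat F_*$ is an equivalence from $HI_*(k)$ to cycle modules.

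\subsubsection*{A comparison without residues}
Suppose that $M$ has only the operations (D1)--(D3), subject to (R1) and (R2). We call $M$ a \emph{Milnor module} if, for every function field $E$, the map
\begin{equation}\tag{H}\label{H}
\begin{split}
M(E)\oplus\bigoplus_{x}M(E(x))&\longrightarrow M(E(t)),\\
(a,(a_x))&\longmapsto a+\sum_x N_{E(x)(t)/E(t)}\big(\{t-x\}\,a_x\big)
\end{split}
\end{equation}
is bijective. Here $x$ runs over the closed points of $\AA^1_E$.

\begin{thmi}[\emph{cf.} \ref{thm:main}]
Every Milnor module has a unique system of residues making it a cycle module, and every morphism of Milnor modules respects these residues. Hence $F_*\mapsto\hat F_*$ is an equivalence from $HI_*(k)$ to the category of Milnor modules.
\end{thmi}

Condition \eqref{H} provides residues on $E(t)$ relative to $E$. It says nothing visible about other curves. Nor does it say that the two residues along a plane curve, obtained from the two rulings of the plane, agree. These are the two points we have to settle.

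\subsubsection*{The effective case}
In \cite{Deg}, homotopy sheaves are embedded fully into cycle modules. Much less structure is enough.

\begin{thmi}[\emph{cf.} \ref{thm:ff}, \ref{thm:bir}]
The functor $F\mapsto\hat F$ from $HI(k)$ to Mackey functors on function fields is fully faithful. If $k$ has characteristic zero, it identifies birational sheaves with the Mackey functors $A$ such that $A(E)\to A(E(t))$ is always bijective.
\end{thmi}

The second assertion implies Rovinsky's conjectural description \cite{Rov} of $CH_0$ as a universal homotopy invariant representation of the automorphism group of a universal domain (\emph{cf.} \ref{cor:rov}).

\subsubsection*{Earlier work}
The theorem of \cite{Deg} has been extended by changing the coefficients and the base. D\'eglise located its objects among Morel's homotopy modules \cite{Deg2}, and Feld described all of the latter by Milnor--Witt cycle modules \cite{Fel}. Over a base scheme, the t-structure is studied in \cite{BD} and its heart in \cite{DFJ1,DFJ2}. All these descriptions take residues as part of the data. Likewise, specializations are given in advance in Morel's unramified data \cite{Mor} and in the treatments of Weil reciprocity in \cite{KY,IR}. The closest statement we know is Rost's reduction of (FD) and (C) to two conditions on the line \cite[Th.~2.3]{Ros}. It presupposes (D4) and (R3), and we use it as our last step.

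Bass and Tate \cite{BT} built norms from residues by means of Milnor's exact sequence; we go in the opposite direction. Our use of generic divisors goes back to the construction of generalized Jacobians and local symbols by Weil, Rosenlicht and Serre \cite{Ser}. Rovinsky \cite{Rov} used generic divisors in a similar way, with rational coefficients, and proved his conjecture for curves. The translation argument of Section~\ref{sec:ff} is close to Merkurjev's study of invariants of algebraic groups \cite{Mer}.

\subsubsection*{Plan}
The first part proves the main theorem. Section~\ref{sec:gen} shows that linear equivalences between generic divisors are generated by the universal ones. We then construct residues on the line, compare them in the plane, and extend them to curves and finally to all valuations. The second part treats morphisms and birational sheaves. From the first part it uses only Section~\ref{sec:gen} and some notation.

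\subsubsection*{Perspective}
The main theorem has the same range as that of \cite{Deg}. In the effective case our results are partial. We do not characterize all of $HI(k)$ among Mackey functors by a condition like \eqref{H}, and we determine the birational part only in characteristic zero.

\section*{Notation}

The field $k$ is perfect, of characteristic exponent $p$. A \emph{function field} is a finitely generated extension of $k$. A \emph{valuation} of a function field is discrete of rank one and trivial on $k$, and its residue field has transcendence degree one less. If $K/E$ has transcendence degree one, a \emph{place} of $K/E$ is a valuation trivial on $E$, and $f\in K$ is \emph{separating} if $K/E(f)$ is finite separable.

Restrictions are omitted from the notation. The letters $w,w_0,w_1,\dots$ denote indeterminates, or finite families of them. We write $N_{F/E}$ also for the norm of $F(w)/E(w)$. Valuations are extended to $K(w)$ by the Gauss rule.

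Let $X$ be a variety over $E$ and $E'/E$ an extension. A closed point of $X_{E'}$ is \emph{generic} (over $E$) if it maps to a generic point of $X$. It is \emph{\'etale} if its residue field is separable over $E'$. A zero-cycle is generic, or \'etale, if all its points are.

\part{Milnor modules and cycle modules}

\section{Generic cycles on curves}\label{sec:gen}

\subsection{Mackey functors}

\begin{num}\label{num:mackey}
A \emph{Mackey functor} is a functor $A$ from function fields to abelian groups, with transitive norms for finite extensions $F/E$, subject to two rules. First, $N_{F/E}(a)=[F:E]\,a$ for $a\in A(E)$. Second, for $a\in A(F)$ and any extension $E'/E$,
\[
N_{F/E}(a)=\sum_i l_i\,N_{F_i/E'}(a)\quad\text{in }A(E'),
\]
where the $F_i$ are the residue fields of $F\otimes_EE'$ and the $l_i$ are the lengths of its local rings.

A \emph{separable Mackey functor over $E$} is defined in the same way on the finitely generated separable extensions of $E$. It has restrictions for all $E$-embeddings, and norms for finite separable extensions only. We call it \emph{separated} if all the maps $A(E')\to A(E'(w))$ are injective.
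\end{num}

\begin{lm}\label{lm:inj}
Let $A$ be separated, and let $X$ be a smooth connected $E'$-variety with a rational point $x$. Then $A(E')\to A(E'(X))$ is injective.
\end{lm}
\begin{proof}
We may assume that $X$ is affine of dimension $n\ge1$. Cut its projective closure by $n$ generic cubics, and also by $n$ generic cubics through $x$. Over a purely transcendental extension this gives cycles $Z$ and $x+Z'$ of the same degree. By Bertini's theorem, $Z$ and $Z'$ are generic and \'etale. An element of the kernel vanishes over the residue fields of their points. Taking norms, it is killed by $\deg Z-\deg Z'=1$.
\end{proof}

\subsection{The universal linear equivalence}

\begin{num}\label{num:jac}
Let $\Gamma$ be a regular, projective, geometrically integral curve over $E$, and $\fm$ an effective divisor, possibly zero. Let $J=\coprod J^d$ be the Picard scheme of line bundles trivialized along $\fm$. Each $J^d$ is smooth and geometrically connected (see \cite[Ch.~V]{Ser}, \cite[Ch.~8, 9]{BLR}). Let $S^d$ be the $d$-th symmetric power of the smooth locus of $\Gamma-\fm$.

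By Riemann--Roch there is $d_0$ such that, for $d\ge d_0$, the map $S^d\to J^d$ is smooth with geometrically irreducible fibres of positive dimension. The fibre over the class of a divisor is a dense open subset of a projective or affine space. Let $E_d$ be the function field of $S^d\times_JS^d$, and $(D_d,D'_d)$ the tautological pair of divisors over $E_d$.

For $E'/E$ separable, let $P(E')$ be the group of generic \'etale divisors on $\Gamma_{E'}$ with trivial class in $J$. This is a separable Mackey functor over $E$.
\end{num}

\begin{prop}\label{prop:gen}
Let $A$ be separated and let $\lambda:P\to A$ be a morphism of separable Mackey functors. If $\lambda(D_d-D'_d)=0$ for all $d\ge d_0$, then $\lambda=0$.
\end{prop}
\begin{proof}
Call an effective divisor of degree $d$ \emph{general} if it maps to the generic point of $S^d$. We write $\sim$ for equality in $J$. The smooth variety $S^d$ has a rational point for arbitrarily large $d$. With such a choice of $d$, Lemma \ref{lm:inj} allows all the field extensions made below.

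(a) \emph{If $D\sim D'$ are general of degree $d\geq d_0$, then $\lambda(D-D')=0$.} Let $D''$ be the generic member of their class, over a purely transcendental extension. Both $(D,D'')$ and $(D',D'')$ map to the generic point of $S^d\times_JS^d$, so the hypothesis applies to them.

(b) \emph{If $Z=\sum_{i=1}^n\epsilon_iB_i\sim0$ over $E'$, with $B_i$ general and $\epsilon_i=\pm1$, then $\lambda(Z)=0$.} Let $C_0$ be the generic point of $S^d_{E'}$, with $d$ large. Inductively, let $C_i$ be the generic member of the class of $C_{i-1}+\epsilon_iB_i$. This class is a translate of a generic point of $J_{E'}$ by an $E'$-point. Hence $C_i$ is general even over $E'$, and $C_{i-1}+B_i$ and $C_i+B_i$ are general. By (a), $\lambda$ kills each $C_{i-1}+\epsilon_iB_i-C_i$, and also $C_n-C_0$. The sum of these divisors is $Z$.

(c) Let $z$ be a generic \'etale point of $\Gamma_{E'}$, with residue field $F$ and tautological $F$-point $\tilde z$. Extend $E'$ to the function field of the Weil restriction $R_{F/E'}S^d_F$, and let $C$ be the tautological divisor over the extended $F$. Extend $E'$ again, purely transcendentally, to obtain the generic point $C'$ of the Weil restriction of the linear system of $\tilde z+C$.

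The divisors $\tilde z+C$ and $C'$ are general, so $\lambda(\tilde z+C-C')=0$ by (a). Taking the norm gives $\lambda(z+NC-NC')=0$. The conjugates of $C$ are independent generic divisors, and so are those of $C'$. Thus $NC$ and $NC'$ are general. Applying this to each point of an element of $P(E')$ reduces us to (b).
\end{proof}

\section{Milnor modules}

\subsection{Definition}

\begin{df}
A \emph{premodule} is a $\ZZ$-graded Mackey functor $M$ with a graded action of $K^M_*(E)$ on each $M(E)$. We require the action to commute with restrictions, and to satisfy the projection formulas
\[
N_{F/E}(\sigma a')=\sigma N_{F/E}(a'),\qquad N_{F/E}(\sigma'a)=N_{F/E}(\sigma')a
\]
for $\sigma,a$ over $E$ and $\sigma',a'$ over $F$. These are the data (D1)--(D3) and the rules (R1), (R2) of \cite{Ros}. A \emph{Milnor module} is a premodule satisfying \eqref{H}.
\end{df}

\begin{num}\label{num:rost}
We recall the remaining rules. Let $v$ be a valuation of $K$, with residue field $\kappa$ and uniformizer $\pi$. The residue $\partial_v:M(K)\to M(\kappa)$ has degree $-1$ and must satisfy:
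\begin{enumerate}
\item[(R3a)] $\partial_{v'}a=e\,\partial_va$ for $a\in M(K)$, if $(K',v')$ extends $(K,v)$ with ramification index $e$;
\item[(R3b)] $\partial_vN_{K'/K}=\sum_{v'|v}N_{\kappa'/\kappa}\partial_{v'}$ for $K'/K$ finite;
\item[(R3c)] $\partial_va=0$ if $a$ comes from a subfield on which $v$ is trivial;
\item[(R3d)] $\partial_v(\{\pi\}a)=a$ for such an $a$;
\item[(R3e)] $\partial_v(\{h\}a)=-\{\bar h\}\partial_va$ for every unit $h$ of $v$.
\end{enumerate}
By \cite[Th.~2.3]{Ros}, since $k$ is perfect, such data form a cycle module if and only if the following holds for all $E$. An element of $M(E(t))$ has finitely many nonzero residues on $\AA^1_E$, and if it has none then its residue at infinity vanishes.

Every cycle module is a Milnor module. Indeed
\[
0\to M(E)\to M(E(t))\to\bigoplus_xM(E(x))\to0
\]
is exact by \cite[Prop.~2.2]{Ros}, and by the rules above the only residue of $N(\{t-x\}a_x)$ on $\AA^1_E$ is $a_x$. This applies to $K^M_*$, whose standard properties we use freely \cite[Ch.~7]{GS}.
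\end{num}

\subsection{Residues on the line}

Until the end of this part, $M$ is a Milnor module. For $a\in M(E(t))$, we write $\partial_xa$ for the component $a_x$ of $a$ in \eqref{H}.

\begin{lm}\label{lm:line}
Let $x$ be a closed point of $\AA^1_E$ and $a\in M(E(t))$.
\begin{enumerate}
\item[(L1)] For $F/E$ finite, $\sigma\in K^M_*(F(t))$ and $c\in M(F)$,
\[
\partial_xN_{F/E}(\sigma c)=\sum_{x'|x}N_{F(x')/E(x)}(\partial_{x'}(\sigma)\,c).
\]
\item[(L2)] If $h\in E(t)$ is a unit at $x$, then $\partial_x(\{h\}a)=-\{h(x)\}\partial_xa$.
\item[(L3)] The formula $\partial_xN=\sum_{x'|x}N\partial_{x'}$ holds for $F(t)/E(t)$ with $F/E$ finite. It also holds for $E(t')/E(t)$ when $t$ is a nonconstant polynomial in $t'$.
\item[(L4)] Let $x'$ be a closed point of $\AA^1_{E'}$. If it lies over $x$ with ramification index $e$, then $\partial_{x'}a=e\,\partial_xa$. If it is generic, then $\partial_{x'}a=0$. If $q\in E'$ is transcendental over $E$, then $\partial_q(\{t-q\}a)$ is the image of $a$ under $t\mapsto q$.
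\end{enumerate}
\end{lm}
\begin{proof}
For (L1), expand $\sigma$ by \eqref{H} for $K^M_*$. After changing $F$ and $c$, the projection formulas reduce us to $\sigma=1$, which is clear, or to $\sigma=\{t-\xi\}$ with $\xi\in F$. In that case
\[
N_{F/E}(\{t-\xi\}c)=N_{E(\xi)/E}(\{t-\xi\}N_{F/E(\xi)}c),
\]
and (L1) is the definition of $\partial_x$. The elements $N_{F/E}(\sigma c)$ generate $M(E(t))$. So (L2) and (L3) follow from (L1) and the same formulas in Milnor K-theory. For (L4), apply the base change rule of \ref{num:mackey} to each term of \eqref{H}, and then use (L1).
\end{proof}

The next lemma lets us cancel norms. The one after it will remove inseparability.

\begin{lm}\label{lm:detect}
Let $F=E(x_1,\dots,x_m)$ be finite over $E$, and $c\in M(F)$. If
$N_{F/E}(\{w_1-x_1,\dots,w_m-x_m\}c)=0$, then $c=0$.
\end{lm}
\begin{proof}
For $m=1$ this is part of \eqref{H}. In general, the projection formula writes our map as a composite of $m$ maps of that kind.
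\end{proof}

\begin{lm}\label{lm:frob}
Let $K/E$ have transcendence degree one, and let $f_1,\dots,f_m\in K$ be transcendental over $E$. There is a field $E\subset K'\subset K$, with $K/K'$ purely inseparable, in which suitable powers $f_i^{p^{n_i}}$ are separating.
\end{lm}
\begin{proof}
Over the perfect closure of $E$, we have $f_i=g_i^{p^{e_i}}$ with $g_i$ separating. This already holds in $KE^{p^{-n}}/E^{p^{-n}}$ for some $n\ge\max e_i$. Raise everything to the power $p^n$ and take $K'=EK^{p^n}$.
\end{proof}

\section{Residues in the plane}

\subsection{Statement}

Call an integral curve $D\subset\Spec E[s,t]$ \emph{oblique} if it dominates both axes. It is then a closed point of the $s$-line over $E(t)$, and of the $t$-line over $E(s)$. This gives two maps
\[
\partial^s_D,\ \partial^t_D:M(E(s,t))\to M(E(D)).
\]

\begin{prop}\label{prop:plane}
For every oblique curve $D$, one has $\partial^s_D=\partial^t_D$.
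\end{prop}

\subsection{Poles of a norm}

\begin{num}\label{num:lambda}
Let $\Gamma$ be a curve as in \ref{num:jac}, with function field $K=E(y,u)$, where both $y$ and $u$ are separating. Let $r\in M(K)$. For $L/E$ separable, $g\in L(\Gamma)^\times$, and a closed point $q$ of $\Spec L[u]$ which is generic over $E$, put
\[
\lambda_q(g,r)=\partial_qN_{L(\Gamma)/L(u)}(\{g\}r).
\]
This is additive in $g$. By (L4), it vanishes if $g$ is defined over a subfield of $L$ over which $q$ is still generic. By (L2) and (L4), it vanishes for $g\in L^\times$.
\end{num}

\begin{lm}\label{lm:lambda}
\begin{enumerate}
\item[(i)] Let $L'/L$ be purely transcendental and $g\in L'(\Gamma)^\times$. Suppose that the divisor of $g$ is the sum of a divisor defined over $E$ and an \'etale divisor generic over $L$. Then $\lambda_q(g,r)=0$.
\item[(ii)] Let $h\in L[u]$, $h\ne y$. Then, over $L(w)$,
\[
\lambda_q(h-y,\{w-y\}r)=\{w-h(q)\}\,\lambda_q(h-y,r).
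\]
\end{enumerate}
\end{lm}
\begin{proof}
(i) Apply Proposition \ref{prop:gen} to $\Gamma_L$, with $\fm=0$ and
\[
A(L')=\bigoplus_{q'|q}M(L'(q')).
\]
By (L3) and (L4), the $\lambda_{q'}$ define a morphism $P\to A$. A function with divisor $D_d-D'_d$ is defined over $E_d$. This field is independent of $L$ over $E$, so $q$ remains generic over it. Hence the morphism is zero.

Now let $Z$ be a divisor defined over $E$. Write it as a difference of very ample divisors, and take generic members of their linear systems. We get $g_0\in E(w)(\Gamma)^\times$ whose divisor is $Z$ plus a generic \'etale divisor. As $\lambda_q(g_0,r)=0$, we may divide $g$ by $g_0$, and (i) follows.

(ii) Put $\alpha=h-y$, $\beta=w-h$ and $\gamma=\alpha+\beta=w-y$. The Steinberg relation $\{\alpha/\gamma,\beta/\gamma\}=0$ reads
\[
\{\alpha,\gamma\}=-\{\beta,\alpha\}+\{\beta,\gamma\}+\{\gamma,\gamma\}.
\]
Multiply by $r$ and apply $\partial_qN$. The element $\beta$ lies in $L(w)[u]$ and is a unit at $q$, so the first term gives the required formula by (L2). The other two give zero, because $N(\{\gamma\}r)$ and $N(\{\gamma,\gamma\}r)$ lie in $M(E(w)(u))$.
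\end{proof}

\begin{lm}\label{lm:support}
Let $L=E(s)$ and $g\in L(\Gamma)^\times$. Suppose that the generic zeros and poles of $g$ are \'etale and do not lie over $q$. Then $\lambda_q(g,r)=0$.
\end{lm}
\begin{proof}
Let $z$ be such a zero or pole and $F$ its residue field. Let $y_0,u_0\in F$ be the coordinates of the tautological point $\tilde z$. For an indeterminate $\xi$, consider the line through this point given by
\[
h_\xi=y_0+\xi(u-u_0),\qquad\text{and put } g_\xi=h_\xi-y.
\]
The polar divisor of $g_\xi$ is defined over $E$. Its zero divisor is $\tilde z$ plus the fibre over $\xi$ of $\theta=(y-y_0)/(u-u_0)$.

This fibre is generic over $F$. It is \'etale if $d\theta\neq0$. If $d\theta=0$, then $\theta=dy/du$ lies in $K$, and so does $y_0-\theta u_0=y-\theta u$. Since $K$ and $F$ are linearly disjoint and $u_0\notin E$, this forces $\theta\in E$, and the fibre is empty.

Let $q'$ be a point over $q$ of $\Spec F[u]$, and $\xi'$ a second indeterminate. By \ref{lm:lambda}(i), $\lambda_{q'}$ takes the same value on $g_\xi$ and $g_{\xi'}$. This holds for $r$, and also for $\{w-y\}r$ over $E(w)$. Put $m=\lambda_{q'}(g_\xi,r)$. Then \ref{lm:lambda}(ii) gives
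\[
\{w-h_\xi(q')\}\,m=\{w-h_{\xi'}(q')\}\,m.
\]
As $q'\ne u_0$, the two values $h_\xi(q')$ and $h_{\xi'}(q')$ differ. So $m=0$ by \eqref{H}.

By (L3), $\lambda_q(N_{F/L}g_\xi,r)=0$. Dividing $g$ by suitable powers of these norms, one for each $z$, we obtain a function to which \ref{lm:lambda}(i) applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:plane}}

Expand $b\in M(E(s,t))$ by \eqref{H} in the variable $s$. The constant term, and the terms attached to points algebraic over $E$, are killed by $\partial_D^s$. They are also killed by $\partial^t_D$, by (L2)--(L4). Any other term has the form
\[
b=N_{K(s)/E(s,t)}(\{s-y\}r),
\]
where $K=E(y,u)$ is the function field of an oblique curve $\Gamma_0$ and $t=u$. We must show that $\partial_D^tb$ is $r$ for $D=\Gamma_0$ and zero otherwise.

\smallskip
\emph{First case: $y$ and $u$ are separating.} By (L3) we may replace $E$ by its algebraic closure in $K$, so we are in the situation of \ref{num:lambda}. Since $\partial^t_Db=\lambda_D(s-y,r)$, Lemma \ref{lm:support} settles the case $D\ne\Gamma_0$.

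Put $m(r)=\partial^t_{\Gamma_0}b$, and let $K_0=E(y_0,u_0)$ be a copy of $K$. By (L4), $m(r)=\lambda_{u_0}(y_0-y,r)$ in $M(K_0)$. By (L3),
\[
N_{K_0/E(u_0)}m(r)=\lambda_{u_0}(g,r),\qquad g=N_{K_0/E(u_0)}(y_0-y).
\]
The generic zeros of $g$ are \'etale. The only one in the fibre $u=u_0$ is the tautological point, with multiplicity one. So Lemma \ref{lm:support} applies to $g/(u-u_0)$. With (L4), we get
\[
N_{K/E(u)}m(r)=N_{K/E(u)}r.
\]
Apply this over $E(w)$ to $\{w-y\}r$. By \ref{lm:lambda}(ii) with $h=y_0$, we have $m(\{w-y\}r)=\{w-y\}m(r)$. Thus $N_{K/E(u)}(\{w-y\}(m(r)-r))=0$, and $m(r)=r$ by Lemma \ref{lm:detect}.

\smallskip
\emph{General case.} By Lemma \ref{lm:frob}, there is a map $\Phi(s,t)=(s^{p^i},t^{p^j})$ such that both coordinates are separating on $\Phi(\Gamma_0)$. Over $E(w_1,w_2)$, let $b'$ be the norm of $\{w_1-s,w_2-t\}b$ along $\Phi$. The only oblique curve in the $s$-expansion of $b'$ is $\Phi(\Gamma_0)$, so the proposition holds for $b'$. As $\Phi$ is injective on points, (L2)--(L4) give
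\[
0=(\partial^s_{\Phi(D)}-\partial^t_{\Phi(D)})b'
=N_{E(D)/E(\Phi(D))}\big(\{w_1-s,w_2-t\}(\partial^s_Db-\partial^t_Db)\big).
\]
Lemma \ref{lm:detect} concludes. \qed

\section{Residues on curves}

\subsection{A double residue}

\begin{num}\label{num:rho}
Let $K/E$ be any extension of function fields of transcendence degree one. Let $a\in M(K)$, and let $y,u\in K$ be transcendental over $E$. Write $N_u$ for the norm along $t\mapsto u$. Put
\[
\chi(g)=\partial_{t=0}N_u(\{g\}a),\qquad
\rho(a;y,u)=-\partial_{s=0}\,\chi(s-y)\in M(E).
\]
Here $g$ may be defined over an extension of $E$.

If $M$ is a cycle module and $y$ is regular at the zeros of $u$, the rules of \ref{num:rost} give
\begin{equation}\label{eq:model}
\rho(a;y,u)=\sum_{y(z)=u(z)=0}N_{E(z)/E}\,\partial_za .
\end{equation}
Our aim is to split $\rho$ into local terms in the same way for every Milnor module.

Let $f\in E[s]$ be nonconstant. The norm of $s-y$ from $K(s)$ to $K(f(s))$ is $f(s)-f(y)$, up to a factor in $E^\times$. Hence, by (L3),
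\begin{equation}\label{eq:push}
\rho(a;f(y),u)=-\sum_{f(x)=0}N_{E(x)/E}\,\partial_x\chi(s-y).
\end{equation}
\end{num}

\begin{lm}\label{lm:sym}
One has $\rho(a;y,u)=\rho(a;u,y)$.
\end{lm}
\begin{proof}
Put $b=N_u(\{s-y\}a)$, and let $b'$ be the norm of $\{t-u\}a$ along $s\mapsto y$. By Proposition \ref{prop:plane}, $b$ and $b'$ have the same $t$-residues along all oblique curves. Therefore
\[
b-b'=c+\sum_qN_{E(q)/E}(\{t-q\}b_q),
\]
where $q$ runs over the closed points of $\AA^1_E$, $c\in M(E(s))$ and $b_q\in M(E(q)(s))$. By construction $\partial_{t=0}b'=0$ and $\partial_{s=0}b=0$. In particular $b_0=\partial_{t=0}b$. Applying $\partial_{t=0}\partial_{s=0}$ to the equation gives $-\partial_{t=0}\partial_{s=0}b'=-\partial_{s=0}b_0$, which is the claim.
\end{proof}

\begin{lm}\label{lm:loc}
Suppose that $K=E(\Gamma)$, with $\Gamma$ as in \ref{num:jac}, and that $u$ is separating. Let $\fm$ be the divisor of zeros of $u$. For $E'/E$ separable, let $g\in E'(\Gamma)^\times$ be congruent to $1$ modulo $\fm$, with generic \'etale divisor. Then $\chi(g)=0$.
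\end{lm}
\begin{proof}
The line $t=0$ is oblique in the coordinates $(s,s+t)$. So Proposition \ref{prop:plane} shows that $\partial_{t=0}$ is unchanged by the substitution $s\mapsto s+t$. Applied to $N_u(\{s+y\}a)$, this gives
\begin{equation}\label{eq:shear}
\chi\Big(\frac{s+y+u}{s+y}\Big)=0\qquad\text{for every }y\in E'(\Gamma).
\end{equation}
By Proposition \ref{prop:gen}, it suffices to treat the function $g\equiv1$ over $E_d$ with divisor $D_d-D'_d$. Write $g=\sigma_1/\sigma_0$ for two sections of a line bundle of degree $d$. They agree along $\fm$, so $\tau=(\sigma_1-\sigma_0)/u$ is again a regular section. Put
\[
g_s=\frac{\sigma_1+s\tau}{\sigma_0+s\tau}=\frac{s+y+u}{s+y},\qquad y=\frac{u}{g-1}.
\]
The map $(g,s)\mapsto(g_s,s)$ is a birational automorphism of $(S^d\times_JS^d)\times\AA^1$, with inverse $(g,s)\mapsto(g_{-s},s)$. Thus an automorphism of $E_d(s)$ carries $\chi(g)$ to $\chi(g_s)$, which is zero by \eqref{eq:shear}.
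\end{proof}

\subsection{Local terms}

\begin{prop}\label{prop:local}
There are unique maps $\rho_z=\rho^E_z:M(K)\to M(E)$, indexed by the places of $K/E$, such that
\[
\rho(a;y,u)=\sum_{y(z)=u(z)=0}\rho_z(a)
\]
whenever $y$ is regular at the zeros of $u$.
\end{prop}
\begin{proof}
Fix $u$. We first claim that $\rho(a;y,u)$ depends only on the set $T$ of common zeros of $y$ and $u$, and is additive in $T$.

Each instance of this claim involves finitely many functions. By \eqref{eq:push} and Lemma \ref{lm:sym}, $\rho$ does not change if $y$ or $u$ is raised to the power $p$. Nor does it change if $a$ is replaced by its norm to a subfield containing $E(y,u)$. By Lemma \ref{lm:frob}, we may thus assume that all the functions involved are separating. By (L3), we may then assume that we are in the situation of Lemma \ref{lm:loc}.

Suppose that $g(s)=\prod_i(s-y_i)^{\pm1}$ is congruent to $1$ modulo $\fm$, where each $y_i$ is separating or constant. Then $g(s)/g(s')$ has a generic \'etale divisor, so $\chi(g(s))=\chi(g(s'))$. Consequently
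\begin{equation}\label{eq:cong}
\partial_{s=0}\chi(g(s))=0.
\end{equation}
Choose a separating $y_T$ which, modulo $\fm$, is $0$ at the points of $T$ and $1$ at the other points. By the Chinese remainder theorem, there is a polynomial $f$ with $f'\ne0$ and $f(0)=0$ such that $f(y)\equiv y_T$, and such that $f(x)=1$ at each $x\ne0$ where $\chi(s-y)$ has a residue. Then \eqref{eq:push} and \eqref{eq:cong} give
\[
\rho(a;y,u)=\rho(a;f(y),u)=\rho(a;y_T,u).
\]
For disjoint $T$ and $T'$ we have $(s-y_T)(s-y_{T'})\equiv(s-y_{T\cup T'})(s-1)$. Since $\partial_{s=0}\chi(s-1)=0$, additivity follows from \eqref{eq:cong}.

It remains to see that the term at $z$ does not depend on $u$. Let $u$ and $u'$ vanish at $z$. Choose $y$ vanishing at $z$ and invertible at all the other zeros and poles of $u$ and $u'$. By the claim and Lemma \ref{lm:sym},
\[
\rho(a;y,u)=\rho(a;u,y)=\rho(a;u',y)=\rho(a;y,u').\qedhere
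\]
\end{proof}

\begin{lm}\label{lm:rho}
\begin{enumerate}
\item[(P1)] For $K'/K$ finite, $\rho_zN_{K'/K}=\sum_{z'|z}\rho_{z'}$. For $E/E_0$ finite, $\rho^{E_0}_z=N_{E/E_0}\rho_z^E$. The map $\rho_z^{E(w)}$ extends $\rho^E_z$.
\item[(P2)] If $h$ is a unit at $z$ and $h(z)\in E$, then $\rho_z(\{h\}a)=-\{h(z)\}\rho_z(a)$.
\item[(P3)] If $K=E(t)$ and $x\in\AA^1_E$ is closed, then $\rho_x=N_{E(x)/E}\partial_x$.
\end{enumerate}
\end{lm}
\begin{proof}
(P1) follows from the definition, (L3) and (L4).

For $h\in E$, (P2) follows from (L2). So assume $h(z)=1$ and $h\ne1$. Take $u=h-1$. Then $N_u(\{s-y,h\}a)$ is a multiple of $\{1+t\}$, so it has no residue at $t=0$.

For (P3), take $a=N_{F/E}(\sigma c)$ as in (L1). Two applications of (L1) give $\rho^F(\sigma c;y,u)=\rho^F(\sigma;y,u)\,c$. Formula \eqref{eq:model} for $K^M_*$ then yields $\rho^F_{x'}(\sigma c)=N_{F(x')/F}(\partial_{x'}\sigma)\,c$. Now use (P1) and (L1).
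\end{proof}

\section{Equivalence of categories}

\subsection{Residues of valuations}

\begin{num}
Let $v$ be a valuation of $K$, with ring $\cO_v$ and residue field $\kappa$. A \emph{base} of $v$ is a function field $E\subset\cO_v$ over which $\kappa$ is finite. Then $v$ is a place of $K/E$.

A \emph{residue operator} for $v$ is a family of additive maps $\partial:M(K(w))\to M(\kappa(w))$ of degree $-1$, one for each finite set $w$ of indeterminates. The maps must be compatible with enlarging $w$ and satisfy (R3e). The operator is \emph{adapted} to a base $E$ if $N_{\kappa/E}\,\partial=\rho_v^{E(w)}$ for all $w$. The arguments below apply unchanged after adjoining indeterminates, which we omit when possible.
\end{num}

\begin{prop}\label{prop:res}
There is a residue operator $\partial_v$ adapted to every base. A residue operator adapted to one base is equal to $\partial_v$.
\end{prop}
\begin{proof}
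\emph{Uniqueness.} Let $\delta$ be the difference of two operators adapted to $E$. Let $x_1,\dots,x_m\in\cO_v$ lift generators of $\kappa/E$. Evaluate $N_{\kappa/E}\delta=0$ on $\{w_1-x_1,\dots,w_m-x_m\}a$. By (R3e) and Lemma \ref{lm:detect}, $\delta(a)=0$. We refer to this argument as \emph{cancelling the norm}.

\smallskip
\emph{Existence for one base.} As $k$ is perfect, there is a base $E$ with $\kappa/E$ separable. One factor $\tilde K$ of $K\otimes_E\kappa$ carries the tautological $\kappa$-rational place $\tilde v$ over $v$. Put $\partial a=\rho^\kappa_{\tilde v}(a)$. By (P1) and (P2), this is a residue operator.

Choose $g\in\tilde K(w_0)$ with value $w_0$ at $\tilde v$, and value $1$ at the other places over $v$. As $\tilde v/v$ is unramified of residue degree one, $N_{\tilde K/K}g$ has value $w_0$ at $v$. By (P1) and (P2),
\[
-\{w_0\}\rho_v^E(a)=\rho_v^EN_{\tilde K/K}(\{g\}a)=-\{w_0\}\rho^E_{\tilde v}(a)=-\{w_0\}N_{\kappa/E}\,\partial a.
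\]
So $\partial$ is adapted to $E$.

\smallskip
\emph{Change of base.} Let $E\subset E'$ be two bases. By (P1),
\[
N_{E'/E}(\rho^{E'}_v-N_{\kappa/E'}\partial)=\rho^E_v-N_{\kappa/E}\partial.
\]
By (P2) we can cancel the norm. So $\partial$ is adapted to $E$ if and only if it is adapted to $E'$.

By the exchange property for transcendence bases of $\kappa$, it remains to pass from a base $E=E_0(t)$ to a base $E'=E_0(s)$. If $s$ and $t$ are algebraically dependent over $E_0$, both fields lie in the base $E_0(s,t)$. Otherwise $K/E_0(s,t)$ is finite and $v$ lies over an oblique curve $D$. Choose $g\in K(w_0)$ with value $w_0$ at $v$, and value $1$ at the other valuations over $D$. Put
\[
\psi(a)=\partial^s_DN_{K/E_0(s,t)}(\{g\}a)=\partial^t_DN_{K/E_0(s,t)}(\{g\}a),
\]
using Proposition \ref{prop:plane}. By (P1)--(P3), the two expressions give respectively
\[
N_{E_0(D)/E}\,\psi=-\{w_0\}\rho^E_v,\qquad N_{E_0(D)/E'}\,\psi=-\{w_0\}\rho^{E'}_v.
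\]
Put $\delta=\psi+\{w_0\}N_{\kappa/E_0(D)}\partial$. If $\partial$ is adapted to $E$, then $N_{E_0(D)/E}\,\delta=0$. Also $\delta(\{w_1-s\}a)=\{w_1-s\}\delta(a)$, so $\delta=0$ by Lemma \ref{lm:detect}. Taking the norm to $E'$ shows that $\partial$ is adapted to $E'$.
\end{proof}

\subsection{Theorem and proof}

\begin{thm}\label{thm:main}
Let $k$ be a perfect field. Forgetting residues is an isomorphism from the category of cycle modules over $k$ to the category of Milnor modules. Consequently, $F_*\mapsto\hat F_*$ is an equivalence from $HI_*(k)$, the heart of $DM(k)$, to Milnor modules.
\end{thm}
\begin{proof}
We check that the maps $\partial_v$ of Proposition \ref{prop:res} make $M$ a cycle module. They satisfy (R3e) by construction.

\smallskip
\emph{Rule (R3b).} A base $E$ of $v$ is a base of each $v'$. By (P1), the two sides agree after applying $N_{\kappa/E}$. Cancel the norm.

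\smallskip
\emph{Rule (R3a).} It holds for $K(w)/K$, by uniqueness in \ref{prop:res}. Lifting a transcendence basis of $\kappa'/\kappa$, we may thus assume that $K'/K$ is finite. Let $x_1=0,x_2,\dots,x_m$ generate $\kappa'/\kappa$. Choose $g_i\in K'(w)$ with value $w_i-x_i$ at $v'$, and value $1$ at the other extensions of $v$. Put
\[
\sigma=\{g_1,\dots,g_m\},\qquad\bar\sigma=\{w_1-x_1,\dots,w_m-x_m\},\qquad\tau=N_{K'/K}\sigma.
\]
The residue of $\tau$ at $v$ is zero, so $\tau$ is a sum of symbols of units \cite[Prop.~7.1.7]{GS}. Let $\bar\tau$ be its reduction. Applying (R3b) and (R3e) to $\tau a=N(\sigma a)$ gives
\[
\bar\tau\,\partial_va=N_{\kappa'/\kappa}(\bar\sigma\,\partial_{v'}a).
\]
The same computation in $K^M_*$, with $\{\pi\}$ in place of $a$, gives $\bar\tau=e\,N_{\kappa'/\kappa}\bar\sigma$. Hence $N_{\kappa'/\kappa}(\bar\sigma(\partial_{v'}a-e\,\partial_va))=0$, and Lemma \ref{lm:detect} applies.

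\smallskip
\emph{Rules (R3c) and (R3d).} Enlarge the given subfield to a base $E$. The valuation $v$ has ramification index one over $E(\pi)$, so (R3a) reduces us to $K=E(\pi)$. There $\partial_v=\rho^E_v=\partial_{\pi=0}$ by (P3), and both rules are clear.

\smallskip
\emph{The conditions on the line.} By the rules just proved, the residues of $a\in M(E(t))$ on $\AA^1_E$ are its components $a_x$ in \eqref{H}. So almost all of them vanish. If all vanish, then $a\in M(E)$, and $\partial_\infty a=0$ by (R3c). By \ref{num:rost}, $M$ is a cycle module.

\smallskip
A morphism of Milnor modules commutes with the maps $\partial_x$, hence with the $\rho_z$, hence with the $\partial_v$. Finally, if $M$ underlies a cycle module, \eqref{eq:model} shows that its residues are adapted to every base. So they are the ones we have constructed. This proves the first assertion. The second follows from the equivalence between homotopy modules and cycle modules \cite[\S3]{Deg}.
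\end{proof}

\begin{cor}
Cycle modules form a full subcategory of premodules, closed under kernels, cokernels and extensions.
\end{cor}
\begin{proof}
Both sides of \eqref{H} are exact functors of $M$.
\end{proof}

\part{Applications and complements}

\section{Morphisms of homotopy sheaves}\label{sec:ff}

We recall from \cite[\S\S1--3]{Deg} that, for a homotopy sheaf $G$, the Mackey functor $\hat G$ is the degree zero part of a cycle module. For $X$ smooth and connected, $G(X)$ consists of the elements of $\hat G(k(X))$ without residues on $X$. Restriction to a smooth divisor is the specialization $a\mapsto\bar a=\partial_v(\{\pi\}a)$.

\begin{thm}\label{thm:ff}
\begin{enumerate}
\item[(i)] Let $F$ and $G$ be homotopy sheaves. Every additive map $\alpha:\hat F\to\hat G$ which commutes with restrictions comes from a unique morphism of sheaves, not necessarily compatible with transfers.
\item[(ii)] The functor $F\mapsto\hat F$ from $HI(k)$ to Mackey functors is fully faithful.
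\item[(iii)] An additive graded map of cycle modules which commutes with (D1) and (D3) also commutes with (D2) and (D4).
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $v$ be a valuation of $K$ and $a\in F(\cO_v)$. We claim that
\[
\partial_v\alpha(a)=0,\qquad\overline{\alpha(a)}=\alpha(\bar a).
\]
By (R3c) and (R3d), this holds if $a$ comes from a subfield of $\cO_v$.

Choose a base $E$, algebraically closed in $K$, with $\kappa/E$ separable. Then $\cO_v$ is a local ring of a smooth affine curve $C/E$, and we may assume $a\in F(C)$. Let $J$ be the Picard scheme of the regular compactification of $C$, relative to the reduced boundary. By \cite[Th.~3.1]{SV}, for $T$ smooth affine over $E$, the group $J(T)$ is that of finite correspondences from $T$ to $C$ modulo homotopy. So $a$ defines a homomorphism of presheaves $J\to F$ over $E$. It sends the tautological point $\xi\in J(\cO_v)$ to $a$.

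Let $\cO'$ be the local ring of $J^0\times_E\Spec\cO_v$ at the generic point of the closed fibre, and let $\gamma\in J(\cO')$ be the projection. Both $\gamma$ and $\xi+\gamma$ send the closed point to a generic point of $J$. They are therefore defined over subfields of $\cO'$. So the claim holds over $\cO'$ for the image of $\xi=(\xi+\gamma)-\gamma$. The extension $\cO'/\cO_v$ has ramification index one and residue field $\kappa(J^0)$. By (R3a) and Lemma \ref{lm:inj}, the claim descends to $\cO_v$.

Thus $\alpha$ maps $F(X)$ to $G(X)$, and commutes with restriction to smooth divisors. Locally, every morphism of smooth schemes is a composite of such immersions and a smooth morphism. This proves (i).

(ii) Compatibility with a finite correspondence can be checked on a dense open subset of its source. There, the correspondence is a combination of composites of morphisms and transposes of finite surjections between smooth schemes. These transposes induce the norms.

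(iii) By (i), the map $\alpha$ preserves the kernel of every residue. Replacing $(K,v)$ by $(\tilde K,\tilde v)$ as in \ref{prop:res}, we may assume $\kappa\subset\cO_v$. Then $a-\{\pi\}\partial_va$ has no residue, which gives $\partial_v\alpha(a)=\alpha(\partial_va)$. Next, let $c\in M(E(x))$, and let $b\in M(E(t))$ have $c$ as its only residue on $\AA^1_E$. Reciprocity \cite[Prop.~2.2]{Ros} gives $N_{E(x)/E}c=-\partial_\infty b$. So $\alpha$ commutes with the norms of monogenic extensions, hence with all norms.
\end{proof}

\section{Birational sheaves}

In this section $k$ has characteristic zero. A homotopy sheaf is \emph{birational} if it sends dense open immersions to isomorphisms (\emph{cf.} \cite{KS}).

\subsection{Extension to all zero-cycles}

\begin{num}\label{num:move}
Let $A$ be a Mackey functor such that $A(E)\to A(E(w))$ is always bijective. We identify these groups, and make purely transcendental extensions freely. Let $X/E$ be smooth and projective of dimension $n$, and $a\in A(E(X))$. For a generic zero-cycle $Z=\sum n_zz$ on $X_{E'}$, put
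\[
a(Z)=\sum n_zN_{E'(z)/E'}(a)\in A(E').
\]
Call a variety mapping to $X_{E'}$ \emph{dominant} if its components dominate $X$.

We use the following case of the moving lemma. Let $C\subset X_{E'}$ be smooth of dimension $i<n$, with $i\le1$. Intersecting $n-i$ generic hypersurfaces of large degree through $C$ gives a cycle $C+C_1$. This is rationally equivalent to an unconstrained generic complete intersection $C_2$. Put $C'=C_2-C_1$.

If $i=0$, then $C'$ is generic over $E'$. If $i=1$, then $C'$ avoids any finite set fixed in advance. It meets any hypersurface fixed in advance, and containing no component of $C$, in generic points of that hypersurface.
\end{num}

\begin{prop}\label{prop:ch0}
There is a unique family of homomorphisms $a_X:CH_0(X_{E'})\to A(E')$, compatible with restrictions and norms, such that $a_X(Z)=a(Z)$ for all generic $Z$.
\end{prop}
\begin{proof}
Uniqueness follows from \ref{num:move}. It implies that $a_X$ commutes with extension of $E$. It also implies that $a_Y=a_X\circ f_*$ for any dominant $f:Y\to X_{E'}$, provided both maps exist. We argue by induction on $n$, the case $n=0$ being trivial. Taking a norm, we may assume that $X$ is geometrically connected.

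Let $n=1$. Over $E(S^d)$, let $D'$ and $D''$ be independent generic members of the tautological linear system. Then $a(D')$ lies in $A(E(S^d))$, so it equals $a(D'')$. The pair $(D',D'')$ is the pair $(D_d,D'_d)$ over a purely transcendental extension of $E_d$. By Proposition \ref{prop:gen}, $a$ kills generic principal divisors, and $a_X$ exists by \ref{num:move}.

Let $n\ge2$, and let $\cL$ be the fourth power of a very ample bundle. For $x\in X(E')$, let $H_x$ be the generic member of $|\cL|$ through $x$. It is smooth and dominant. Put $\varphi(x)=a_{H_x}(x)$, and extend $\varphi$ to all zero-cycles by norms and linearity. If $x$ is generic, then $(x,H_x)$ is the generic point of the incidence variety, so $\varphi(x)=a(x)$. We must show that $\varphi$ kills rational equivalence.

\smallskip
(a) \emph{Let $C\subset X_{E'}$ be a smooth curve. Let $D$ be the generic member of a linear subsystem of $|\cL^m|$ with finite base locus, and suppose that $D$ is smooth. Then $a_D(C\cdot D)$ depends only on $C$ and $m$.}

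Move $C$ to $C'$ as in \ref{num:move}, independently of $D$. The points of $C'\cdot D$ are generic both on $D$ and on $C'$. Hence
\[
a_D(C\cdot D)=a(C'\cdot D)=a_{C'}(\cL^m),
\]
where the last term is computed on the normalized components of $C'$. Denote this element by $\beta$ when $m=1$.

\smallskip
(b) \emph{If $C\subset X_{E'}$ is a smooth dominant curve, then $a_C=\varphi$ on $C$.}

It suffices to treat a rational point $x$, with $C$ connected. Write $C\cdot H_x=x+R$. The points of $R$ are generic on $C$, so
\[
a_C(x)+a(R)=a_C(\cL),\qquad\varphi(x)+a_{H_x}(R)=\beta.
\]
Call $(C,x)$ \emph{good} if $a_{H_x}(R)=a(R)$. In that case $a_C(x)-\varphi(x)=a_C(\cL)-\beta$.

Let $x'$ be the generic point of $C$, viewed as a rational point over $E'(C)$. We have $a_C(x')=a(x')=\varphi(x')$. So if $(C,x)$ and $(C,x')$ are both good, then $a_C(x)=\varphi(x)$ over $E'(C)$. By Lemma \ref{lm:inj}, this equality holds over $E'$.

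The pair $(C,x)$ is good if $C$ dominates $X_{E(x)}$, where $E(x)\subset E'$ is the field of definition of $x$. Indeed, for $r\in R$, the pair $(r,H_x)$ is then generic in the incidence variety over $E(x)$. So $r$ is a generic point of $H_x$ over the field of definition of $(x,H_x)$.

Suppose that $C$ is the generic complete intersection of $n-1$ members of $|\cL|$ through two distinct points. The criterion applies to these two points and to $x'$, because such curves through three given points still sweep out $X$. So $a_C=\varphi$ at the two points.

Now take any $(C,x)$, and a point $r\in R$, made rational by a field extension. Then $H_x$ is the generic member of $|\cL|$ through $x$ and $r$. Cut it by $n-2$ further generic members through $x$ and $r$. We get a curve $B$ of the kind just treated, which dominates $H_x$. Therefore
\[
a_{H_x}(r)=a_B(r)=\varphi(r)=a(r).
\]
So every pair is good, and (b) follows.

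\smallskip
(c) \emph{The map $\varphi$ kills the principal divisors of any smooth curve $C\subset X_{E'}$.}

Let $Z$ and $Z'$ be linearly equivalent effective divisors on $C$. For $m$ large, there is an effective $R$ such that $Z+R$ and $Z'+R$ are cut out by members of $|\cL^m|$. Let $D$ and $D'$ be the generic members cutting them out. They are smooth by Bertini's theorem, and because the ideal of $C$ twisted by $\cL^m$ is globally generated.

Every point of $D$ lies on a smooth curve dominating $D$. So $a_D=\varphi$ on $D$ by (b), and likewise on $D'$. By (a), $\varphi(Z+R)=\varphi(Z'+R)$.

\smallskip
(d) Finally, let $C$ be singular. Replacing $E$ by $E'$ does not change $\varphi$, so assume that $C$ is defined over $E$. It becomes smooth after finitely many blow-ups of closed points. Let $X'\to X$ be one such blow-up. Any point of $X'$ lies on the strict transform of a smooth dominant curve of $X$, namely a generic complete intersection with a prescribed point or tangent direction. By (b) for $X$ and $X'$, the map $\varphi$ is compatible with $X'\to X$. So (c) concludes the proof.
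\end{proof}

\subsection{Consequences}

\begin{thm}\label{thm:bir}
Let $k$ have characteristic zero. Then $F\mapsto\hat F$ is an equivalence from birational homotopy sheaves to the Mackey functors $A$ such that $A(E)\to A(E(t))$ is bijective for all $E$.
\end{thm}
\begin{proof}
The stalks of a birational homotopy sheaf clearly have this property, and the functor is fully faithful by Theorem \ref{thm:ff}.

Given $A$, put $F(X)=A(k(X))$ for $X$ smooth and connected. Choose a smooth compactification $\bar X$ of $X$. Since $CH_0$ is a birational invariant of smooth proper varieties, Proposition \ref{prop:ch0} defines $a_{\bar X}$ for $a\in F(X)$. For a finite correspondence $Z$ from $Y$ to $X$, put $Z^*a=a_{\bar X}(Z_{k(Y)})$.

Let $\bar Z$ be the closure of $Z$. By uniqueness, $(Z^*a)_{\bar Y}=a_{\bar X}\circ\bar Z_*$. So our definition respects composition. The presheaf with transfers $F$ is birational, hence a Nisnevich sheaf. It is homotopy invariant, and $\hat F=A$.
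\end{proof}

\begin{num}
Suppose that $k$ is algebraically closed. Let $\Omega/k$ be an algebraically closed extension of countably infinite transcendence degree, and $G=\Aut(\Omega/k)$. Following \cite{Rov}, a smooth $\QQ$-linear representation $W$ of $G$ is \emph{homotopy invariant} if $W^{\Aut(\Omega/E)}$ is unchanged by purely transcendental extensions of $E$ inside $\Omega$.

For $X$ smooth, projective and connected, let $C_{k(X)}$ be the largest homotopy invariant quotient of $\QQ[\Hom_k(k(X),\Omega)]$. Rovinsky constructs a natural surjection $C_{k(X)}\to CH_0(X_\Omega)\otimes\QQ$, sending a generic point to its class. He conjectures that it is bijective.
\end{num}

\begin{cor}\label{cor:rov}
The map $C_{k(X)}\to CH_0(X_\Omega)\otimes\QQ$ is an isomorphism.
\end{cor}
\begin{proof}
Put $A(E)=\Hom_G(\QQ[\Hom_k(E,\Omega)],C_{k(X)})$. Summing over the extensions of an embedding defines norms, so $A$ is a Mackey functor as in \ref{num:move}. The quotient map is an element $a\in A(k(X))$. A rationally trivial generic cycle $Z$ on $X_\Omega$ is defined, and is rationally trivial, over some function field. By Proposition \ref{prop:ch0}, $a(Z)=0$.
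\end{proof}

\end{document}
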